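\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}(S)}
\newcommand{\K}{\mathcal{K}(S)}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bwedge}{{\textstyle\bigwedge}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ \ }

\title{Bounding pair maps and orbits of curves\\ under the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Church determined when two simple closed curves on a surface with one boundary component lie in the same orbit of the Johnson kernel. His proof rests on a theory of Johnson homomorphisms for subsurfaces. We give a short proof of both of his orbit theorems, nonseparating and separating, that does not need this theory. The main step is to write down enough bounding pair maps fixing a given curve. Each theorem is then read off from the coefficients of a single alternating tensor.
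\end{abstract}

\tableofcontents

\section{Introduction}
Fix a compact oriented surface $S$ of genus $g\geq 1$ with one boundary component, and a point $\ast\in\partial S$. Write $\pi=\pi_1(S,\ast)$ and $H=H_1(S;\Z)$, and let $\Gamma_1=\pi$, $\Gamma_{m+1}=[\pi,\Gamma_m]$ be the lower central series. The mapping class group $\Mod(S)$, taken relative to $\partial S$, acts on $\pi$. The kernel of its action on $H=\pi/\Gamma_2$ is the \emph{Torelli group} $\I$, and the kernel of its action on $\pi/\Gamma_3$ is the \emph{Johnson kernel} $\K$. By a theorem of Johnson~\cite{J3}, the Dehn twists $T_C$ about separating curves $C$ generate $\K$.

Johnson~\cite{J2} classified the orbits of simple closed curves under $\I$, and Church~\cite{C} showed how each of these breaks into orbits of $\K$. This paper gives a short proof of Church's classification, which consists of the two theorems below.

\para{Orbits of nonseparating curves}
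Two oriented nonseparating curves lie in one $\I$--orbit exactly when they are homologous. In that case, loops $\gamma,\delta\in\pi$ representing them satisfy $\gamma\delta^{-1}\in\Gamma_2$, which gives a class $[\gamma\delta^{-1}]$ in $\Gamma_2/\Gamma_3\cong\bwedge^2H$.

\begin{theorem}[{Church \cite[Theorem 1.1]{C}}]\label{thm:nonsep}
For oriented nonseparating curves $C$ and $D$ with the same homology class $a\in H$, these four conditions are equivalent.
\begin{enumerate}[1.]
\item Some element of $\K$ takes $C$ to $D$.
\item The product $T_CT_D^{-1}$ belongs to $\K$.
\item We have $[\gamma\delta^{-1}]\in a\wedge H$ for at least one pair $\gamma,\delta\in\pi$ representing $C,D$.
\item We have $[\gamma\delta^{-1}]\in a\wedge H$ for every such pair.
\end{enumerate}
\end{theorem}

\para{Orbits of separating curves}
We orient every separating curve so that $\partial S$ is on its right. On its left is a subsurface $F$ with connected boundary, and we say that the curve \emph{cuts off} the symplectic summand $V=H_1(F)$ of $H$. This summand determines the $\I$--orbit of the curve. Put $\omega_V=\sum a_i\wedge b_i\in\bwedge^2H$, where $\{a_i,b_i\}$ is any symplectic basis of $V$. Commutators induce a bracket $H\times\Gamma_2/\Gamma_3\to\Gamma_3/\Gamma_4$, and we write $[H,\omega_V]$ for the subgroup $\{[h,\omega_V] : h\in H\}$. It is denoted $H_1(S)\otimes\omega_V$ in \cite{C}.

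\begin{theorem}[{Church \cite[Theorem 1.2]{C}}]\label{thm:sep}
For separating curves $C$ and $D$ that both cut off $V$, these four conditions are equivalent.
\begin{enumerate}[1.]
\item Some element of $\K$ takes $C$ to $D$.
\item Some element of $\K$ conjugates $T_C$ to $T_D$.
\item The class $[\gamma\delta^{-1}]\in\Gamma_3/\Gamma_4$ belongs to $[H,\omega_V]$ for at least one pair $\gamma,\delta\in\pi$ representing $C,D$.
\item The same holds for every such pair.
\end{enumerate}
\end{theorem}

\para{Fixing a curve with bounding pair maps}
Let $\tau\colon\I\to\bwedge^3H$ be the Johnson homomorphism, whose kernel is $\K$, and choose $\phi\in\I$ taking $C$ to $D$. To replace $\phi$ by an element of $\K$, we need an element of $\I$ that fixes $C$ and has the same image under $\tau$. Thus only a lower bound for $\tau(\Stab_{\I}(C))$ is required. Proposition~\ref{prop:stab} gives such a bound, for both kinds of curve at once, using bounding pair maps whose curves miss $C$. In Section~\ref{sec:orbits} we check that Condition~4 places $\tau(\phi)$ among the values obtained in this way.

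\para{Comparison with Church and Johnson}
The plan of comparing $\tau(\phi)$ with the image of the stabilizer is Church's. So are the elementary computations in Lemma~\ref{lem:reps}, \eqref{eq:nonsep} and \eqref{eq:sep}, which we prove again here; the last is a form of \cite[Lemma 7.1]{C}.

The difference lies in the treatment of the stabilizer. Church cuts $S$ along $C$ and works on the resulting partitioned surfaces. For these he defines a modified lower central series, proves that its Lie algebra is free, and constructs a Johnson homomorphism. He then proves that this homomorphism is natural and finds its image, using lantern and disk-pushing maps \cite[Sections 2--6]{C}. Proposition~\ref{prop:stab} replaces all of this in the proof of the orbit theorems. In the separating case we also replace his analysis of four summands of $\bwedge^3H$, and of the kernel of the Lie bracket, by one coordinate projection. Church's results on subsurfaces have other uses, and we do not reprove them.

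The idea of reaching monomials in $\bwedge^3H$ as differences of values on bounding pair maps comes from Johnson's proof that $\tau$ is surjective \cite{J1}; see also \cite[Section 6.6]{FM}. Our observation is that this can be done while avoiding $C$. We also mention that the implication $3\Rightarrow2$ of Theorem~\ref{thm:nonsep} follows from a theorem of Kawazumi--Kuno \cite{KK} on the action of Dehn twists on nilpotent quotients, which we do not use.

\section{Background}
Curves are simple, closed and not nullhomotopic. Subsurfaces are compact and connected, and lie in the interior of $S$. For a subsurface $R$ with connected boundary we abbreviate $\omega_{H_1(R)}$ to $\omega_R$.

\subsection{The lower central series}
We use the convention $[\xi,\zeta]=\xi\zeta\xi^{-1}\zeta^{-1}$. Put $\Lie_m=\Gamma_m/\Gamma_{m+1}$, and denote the class of $\xi\in\Gamma_m$ by $[\xi]\in\Lie_m$. We have $[\Gamma_i,\Gamma_j]\subset\Gamma_{i+j}$, and commutators make $\bigoplus\Lie_m$ a Lie ring. Since $\pi$ is free, the theorem of Magnus and Witt identifies it with the Lie subring generated by $H$ in the tensor algebra of $H$, with bracket $[u,v]=u\otimes v-v\otimes u$ \cite[Part I, Chapter IV]{S}. We regard exterior products as alternating tensors:
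\[x\wedge y=[x,y],\qquad x\wedge y\wedge z=x\otimes[y,z]+y\otimes[z,x]+z\otimes[x,y].\]
Thus $\Lie_2=\bwedge^2H$, and both $\Lie_3$ and $\bwedge^3H$ are subgroups of $H^{\otimes3}$.

\subsection{The Johnson homomorphism}
Each $\phi\in\I$ defines a linear map $f_\phi\colon H\to\Lie_2$ by $f_\phi([\xi])=[\phi(\xi)\xi^{-1}]$, and $f_\phi=0$ exactly when $\phi\in\K$. The intersection form converts $f_\phi$ into the tensor
\begin{equation}\label{eq:tau}
\tau(\phi)=\sum_{i=1}^g\big(a_i\otimes f_\phi(b_i)-b_i\otimes f_\phi(a_i)\big)\in H^{\otimes3},
\end{equation}
where $\{a_i,b_i\}$ is any symplectic basis of $H$. We use three classical results of Johnson. The first two are from \cite{J1} (see Lemma 4B there for the second, and \cite[Section 6.6]{FM} for both), and the third is from \cite{J2}.
\begin{enumerate}[(A)]
\item The map $\tau$ is a homomorphism $\I\to\bwedge^3H$ with kernel $\K$. It satisfies $\tau(\psi\phi\psi^{-1})=\psi_*\tau(\phi)$ for all $\psi\in\Mod(S)$.
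\item Let $P$ be a subsurface with two boundary curves $E$ and $E'$, both nonseparating in $S$. Let $R\subset P$ be a subsurface with connected boundary and the same genus as $P$. Then the \emph{bounding pair map} $T_ET_{E'}^{-1}$ lies in $\I$, and $\tau(T_ET_{E'}^{-1})=\pm\,\omega_R\wedge[E]$.
\item If $C$ and $D$ are homologous oriented nonseparating curves, or separating curves cutting off the same summand, then some $\phi\in\I$ takes $C$ to $D$.
\end{enumerate}

\subsection{Standard position}\label{sec:standard}
Choose disjoint one-holed tori $N_1,\dots,N_g\subset S$, which we call \emph{handles}, and \emph{basis curves} $A_i,B_i\subset N_i$ meeting once. They are represented by a standard basis $\{\alpha_i,\beta_i\}$ of $\pi$, whose homology classes $\{a_i,b_i\}$ form a symplectic basis of $H$. By the change of coordinates principle \cite[Section 1.3]{FM}, these choices can be adapted to a given curve $C$ as follows.
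\begin{itemize}
\item If $C$ is nonseparating, it is a parallel copy of $A_1$ inside $N_1$, disjoint from $A_1$, and is represented by $\gamma=\alpha_1$. We set $F=N_1$ and $k=1$.
\item If $C$ is separating, it bounds a subsurface $F$ that contains $N_1,\dots,N_k$ in its interior and misses the other handles. It is represented, up to orientation, by $\gamma=[\alpha_1,\beta_1]\cdots[\alpha_k,\beta_k]$. Reversing both $C$ and $D$ changes none of the conditions in Theorem~\ref{thm:sep}, so we assume that $\gamma$ represents $C$.
\end{itemize}
In both cases $C\subset F$, and we put $V=H_1(F)$. Then $V$ is spanned by the $a_i,b_i$ with $i\leq k$, and $V^\perp$ by those with $i>k$. We keep this notation for the rest of the paper.

\section{Bounding pair maps that fix a curve}
A \emph{monomial} is a product $x\wedge y\wedge z$ of three distinct vectors from the basis $\{a_i,b_i\}$. We denote the corresponding basis curves by $X,Y,Z$.

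\begin{definition}
A monomial is \emph{admissible} if its three curves lie in one component of $S-C$.
\end{definition}

For nonseparating $C$, this means that $b_1$ is not a factor. For separating $C$, it means that the factors all lie in $V$ or all lie in $V^\perp$.

\begin{proposition}\label{prop:stab}
The group $\Lambda=\tau(\Stab_{\I}(C))$ contains $\omega_V\wedge V^\perp$ and every admissible monomial.
\end{proposition}

\begin{proof}
Let $R$ be a subsurface of positive genus with connected boundary, and let $X$ be a nonseparating curve disjoint from $R$. Join them by an arc $e$ whose interior misses both, and let $P$ be a thin regular neighborhood of $R\cup e\cup X$. Then $P$ has the same genus as $R$ and has two boundary curves, each homologous to $\pm[X]$ and hence nonseparating. By (B), the resulting bounding pair map has image $\pm\,\omega_R\wedge[X]$. It fixes $C$ whenever $\partial P$ misses $C$. Therefore
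\begin{equation}\label{eq:star}
\omega_R\wedge[X]\in\Lambda\quad\text{if $C\subset R$, or if $R$ and $X$ lie in one component of $S-C$;}
\end{equation}
in the second case we choose $e$ and $P$ inside that component.

Taking $R=F$, and letting $X$ run over the $A_i$ and $B_i$ with $i>k$, gives $\omega_V\wedge V^\perp\subset\Lambda$.

Now let $x\wedge y\wedge z$ be admissible, with its curves in the component $Q$ of $S-C$. One of the three curves shares its handle with neither of the others, and we reorder so that this curve is $X$. If $C$ is nonseparating and $A_1$ is among the three, we take $X=A_1$, as we may because $B_1$ is not among them. The handles containing $Y$ and $Z$ then lie in $Q$ and miss $X$. If $Y$ and $Z$ are in the same handle, we are done by applying \eqref{eq:star} to that handle.

Otherwise, let $Y'$ be the other basis curve in the handle of $Y$, with class $y'$. The part of $Q$ outside the handles is connected. So we can join $Y'$ to $Z$ by an arc in $Q$ that misses $Y$ and enters no third handle. The band sum $Y''$ of $Y'$ and $Z$ along this arc meets $Y$ once and has class $y'\pm z$. Thin regular neighborhoods of $Y\cup Y'$ and of $Y\cup Y''$ are one-holed tori in $Q$ that miss $X$. Applying \eqref{eq:star} to each of them gives
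\[x\wedge y\wedge y'\in\Lambda\qquad\text{and}\qquad x\wedge y\wedge(y'\pm z)\in\Lambda.\]
Subtracting, we find $x\wedge y\wedge z\in\Lambda$.
\end{proof}

\section{Orbits of curves under $\K$}\label{sec:orbits}
Let $C$ and $D$ be as in either theorem, with $C$ and $\gamma$ as in Section~\ref{sec:standard}. Let $\phi\in\I$ be any element taking $C$ to $D$; one exists by (C). Then $\delta=\phi(\gamma)$ represents $D$. Two steps are common to both theorems.

\begin{lemma}\label{lem:reps}
In each theorem, Conditions 3 and 4 are equivalent.
\end{lemma}

\begin{proof}
Put $(m,c)=(1,a)$ in the nonseparating case and $(m,c)=(2,\omega_V)$ in the separating case. Since $\phi$ acts trivially on $H$, both $\gamma$ and $\delta$ have class $c\in\Lie_m$, so $\gamma\delta^{-1}\in\Gamma_{m+1}$. Any other representatives are conjugates $\gamma'=[\xi,\gamma]\gamma$ and $\delta'=[\zeta,\delta]\delta$ with $\xi,\zeta\in\pi$, and
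\[[\gamma'\delta'^{-1}]=[\gamma\delta^{-1}]+\big[[\xi]-[\zeta],\,c\big]\quad\text{in }\Lie_{m+1}.\]
Hence membership in $[H,c]$, which is $a\wedge H$ or $[H,\omega_V]$, does not depend on the representatives.
\end{proof}

\begin{lemma}\label{lem:correct}
Suppose that, for some $w\in V^\perp$, the tensor $\tau(\phi)-\omega_V\wedge w$ is an integral combination of admissible monomials. Then some element of $\K$ takes $C$ to $D$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:stab} there is $\psi\in\I$ fixing $C$ with $\tau(\psi)=\tau(\phi)$. Then $\phi\psi^{-1}$ lies in $\ker\tau=\K$ and takes $C$ to $D$.
\end{proof}

\subsection{Orbits of nonseparating curves}

\begin{proof}[Proof of Theorem~\ref{thm:nonsep}]
Here $a=a_1$ and $\omega_V=a_1\wedge b_1$. Write
\[\tau(\phi)=s+b_1\wedge\eta,\]
where $s\in\bwedge^3H$ and $\eta\in\bwedge^2H$ do not involve $b_1$. We claim that
\begin{equation}\label{eq:nonsep}
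[\gamma\delta^{-1}]=\eta\qquad\text{and}\qquad\tau(T_CT_D^{-1})=\pm\,a\wedge\eta.
\end{equation}
The terms of the tensor $\tau(\phi)$ that begin with $b_1$ sum to $b_1\otimes\eta$. Comparing with \eqref{eq:tau} gives $\eta=-f_\phi(a_1)=[\gamma\delta^{-1}]$. Next, $T_CT_D^{-1}=(T_C\phi T_C^{-1})\phi^{-1}$ lies in $\I$, and by (A) its image is $(T_C)_*\tau(\phi)-\tau(\phi)$. This equals $\pm\,a\wedge\eta$, because $T_C$ sends $b_1$ to $b_1\pm a$ and fixes the other basis vectors.

\para{($2\Leftrightarrow3$)} Since $a$ is a basis vector, $a\wedge\eta=0$ exactly when $\eta\in a\wedge H$. Now apply \eqref{eq:nonsep} and Lemma~\ref{lem:reps}.

\para{($1\Rightarrow3$)} We may choose $\phi\in\K$, and then $[\gamma\delta^{-1}]=\eta=0$.

\para{($4\Rightarrow1$)} We are given that $\eta\in a_1\wedge H$. As $\eta$ does not involve $b_1$, we can write $\eta=-a_1\wedge w$ with $w\in V^\perp$. Then $\tau(\phi)-\omega_V\wedge w=s$ is a combination of admissible monomials, and Lemma~\ref{lem:correct} applies.
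\end{proof}

\subsection{Orbits of separating curves}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We first compute $[\delta\gamma^{-1}]$. For $\alpha,\beta\in\pi$ and $u,v\in\Gamma_2$ we have
\[[u\alpha,v\beta]\equiv[u,\beta]\,[\alpha,v]\,[\alpha,\beta]\pmod{\Gamma_4}.\]
This follows from the identities $[xy,z]=x[y,z]x^{-1}[x,z]$ and $[x,yz]=[x,y]\,y[x,z]y^{-1}$, since $[\Gamma_2,\Gamma_2]\subset\Gamma_4$ and $\Gamma_3/\Gamma_4$ is central in $\pi/\Gamma_4$. Apply it to each factor of $\delta=\prod_{i\leq k}[\phi(\alpha_i),\phi(\beta_i)]$, with $u=\phi(\alpha_i)\alpha_i^{-1}$ and $v=\phi(\beta_i)\beta_i^{-1}$. We obtain
\begin{equation}\label{eq:sep}
[\delta\gamma^{-1}]=\sum_{i=1}^k\big([a_i,f_\phi(b_i)]-[b_i,f_\phi(a_i)]\big)\quad\text{in }\Lie_3.
\end{equation}

\para{($1\Leftrightarrow2$)} We have $\psi T_C\psi^{-1}=T_{\psi(C)}$, and a Dehn twist determines its curve \cite[Section 3.3]{FM}.

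\para{($1\Rightarrow3$)} We may choose $\phi\in\K$. Then $f_\phi=0$, so $[\gamma\delta^{-1}]=0$ by \eqref{eq:sep}.

\para{($4\Rightarrow1$)} We are given that $[\delta\gamma^{-1}]=[\omega_V,h]$ for some $h\in H$. Let $w$ be the component of $h$ in $V^\perp$. The splitting $H=V\oplus V^\perp$ defines a projection
\[p\colon H^{\otimes3}\to V\otimes H\otimes V^\perp,\]
which kills every tensor that begins in $V^\perp$ or ends in $V$. In particular $p([x,\eta])=p(x\otimes\eta)$ for $x\in V$ and $\eta\in H^{\otimes2}$, and $p$ kills the terms of \eqref{eq:tau} with $i>k$. Comparing \eqref{eq:tau} with \eqref{eq:sep} therefore gives the first equality in
\[p(\tau(\phi))=p([\delta\gamma^{-1}])=p(\omega_V\otimes h-h\otimes\omega_V)=\omega_V\otimes w=p(\omega_V\wedge w).\]
So the alternating tensor $s=\tau(\phi)-\omega_V\wedge w$ satisfies $p(s)=0$.

Up to sign, a monomial that is not admissible can be written as $x\wedge y\wedge z$ with $x\in V$ and $z\in V^\perp$. Its coefficient in $s$ is the coefficient of $x\otimes y\otimes z$ in $p(s)$, which is zero. Thus $s$ is a combination of admissible monomials, and Lemma~\ref{lem:correct} applies.
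\end{proof}

\begin{remark}
The lower bound in Proposition~\ref{prop:stab} is sharp. Indeed, take $D=C$ and any $\phi\in\Stab_{\I}(C)$. Condition 4 holds, so the proofs of ($4\Rightarrow1$) show that $\tau(\phi)$ lies in the span of $\omega_V\wedge V^\perp$ and the admissible monomials. This recovers the description of $\tau(\Stab_{\I}(C))$ in \cite[Section 7]{C}.
\end{remark}

\begin{thebibliography}{KK}
\small

\bibitem[C]{C}
T.~Church, \emph{Orbits of curves under the Johnson kernel}, Amer. J. Math. \textbf{136} (2014), 943--994. arXiv:1108.4511.

\bibitem[FM]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem[J1]{J1}
D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal{I}_g$}, Math. Ann. \textbf{249} (1980), 225--242.

\bibitem[J2]{J2}
D.~Johnson, \emph{Conjugacy relations in subgroups of the mapping class group and a group-theoretic description of the Rochlin invariant}, Math. Ann. \textbf{249} (1980), 243--263.

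\bibitem[J3]{J3}
D.~Johnson, \emph{The structure of the Torelli group. II. A characterization of the group generated by twists on bounding curves}, Topology \textbf{24} (1985), 113--126.

\bibitem[KK]{KK}
N.~Kawazumi and Y.~Kuno, \emph{The logarithms of Dehn twists}, Quantum Topol. \textbf{5} (2014), 347--423. arXiv:1008.5017.

\bibitem[S]{S}
J.-P.~Serre, \emph{Lie algebras and Lie groups}, Lecture Notes in Mathematics 1500, Springer, 1992.

\end{thebibliography}
\end{document}
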